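# Subvarieties annihilated by Lefschetz operators: an Ax–Schanuel theorem for nef classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The numerical dimension of a semiample class on a subvariety is the dimension of the image of that subvariety under the Kodaira map. We determine what replaces this map for an arbitrary nef class on a projective variety, in any characteristic. The class singles out a collection of special subvarieties. We prove that they cannot be deformed while keeping a very general point fixed, and that their countably many families compute the numerical dimension on every subvariety. This describes all subvarieties annihilated by any product of nef classes. On complex abelian varieties the result gives Ax's theorem. We also deduce a Bertini theorem for nef classes and a hard Lefschetz theorem for nef line bundles in $\ell$-adic cohomology.

## 1. Introduction

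Let $X$ be a projective variety of dimension $n$ over an uncountable algebraically closed field $k$, and let $L$ be a nef class on $X$. We treat two settings in parallel.

**(A)** The characteristic of $k$ is arbitrary, and $L\in N^1(X)_{\mathbb R}$.

**(B)** We have $k=\mathbb C$, the variety $X$ is smooth, and $L\in H^{1,1}(X,\mathbb R)$.

Varieties and subvarieties are irreducible and reduced. The numerical dimension of $L$ on a subvariety $V$ is
$$\operatorname{nd}_V(L)=\max\{j\le\dim V:\ L^j\cdot A^{\dim V-j}\cdot V>0\},$$
where $A$ is any ample class.

A product $\mathcal L^\alpha=L_1^{\alpha_1}\cdots L_m^{\alpha_m}$ of nef classes need not have the hard Lefschetz property. Hu and Xiao [HX2] posed the problem of describing its kernel, motivated by the work of Shenfeld and van Handel [SvH] on the Alexandrov–Fenchel inequality. The main known answers are expressed through the subvarieties that the product annihilates.

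- De Cataldo and Migliorini [dCM] showed that such subvarieties detect the failure of hard Lefschetz for a semiample class.
- Hu [Hu] showed, under lefness assumptions, that they span the first nonzero kernel of a semiample collection. He also showed that they span the kernel in bidegree $(1,1)$ of a supercritical nef collection.

We address the question underlying these results: *which subvarieties does a product of nef classes annihilate?* Here $\mathcal L^\alpha$ *annihilates* $V$ if $|\alpha|>\dim V$ or $\mathcal L^\alpha\cdot A^{\dim V-|\alpha|}\cdot V=0$. In setting (B) this means that $\mathcal L^\alpha\cdot[V]=0$ in cohomology.

Write $L_I=\sum_{i\in I}L_i$ and $\alpha_I=\sum_{i\in I}\alpha_i$. By the Hall–Rado criterion (Lemma 2.1), $V$ is annihilated exactly when $\operatorname{nd}_V(L_I)<\alpha_I$ for some $I$. So the task is to compute the function $V\mapsto\operatorname{nd}_V(L)$.

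If $L$ is semiample with Kodaira map $f$, then
$$\operatorname{nd}_V(L)=\dim f(V),\tag{1.1}$$
and the geometric arguments of [dCM, Hu] rest on this identity. A nef class has no Kodaira map. The nef reduction map [BCE+] accounts for the subvarieties through a very general point on which $L$ is numerically trivial. It does not determine the values $0<\operatorname{nd}_V(L)<\dim V$.

**Example 1.1.** Let $J$ be a simple abelian surface of Picard number two, and let $L_0\ne0$ be a nef real class with $L_0^2=0$. On $X=J\times J$, the class $L=p_1^*L_0+p_2^*L_0$ has numerical dimension $2$. It is positive on every curve, so its nef reduction is the identity. Yet $L$ has numerical dimension $1$ on every translate of each of the infinitely many surfaces $\{(ax,bx):x\in J\}$, where $a,b$ are coprime integers.

### 1.1. Special subvarieties

Put $\nu(V)=\operatorname{nd}_V(L)$.

**Definition 1.2.** A subvariety $W\subset X$ is *$L$-connected* if some point of $W$ lies on no prime divisor $D\subset W$ with $\nu(D)<\nu(W)$. It is *$L$-special* if it is $L$-connected and $\nu(W')>\nu(W)$ for every subvariety $W'\supsetneq W$.

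For semiample $L$, the special subvarieties are the irreducible components of the fibres of the Kodaira map. For any nef $L$, those with $\nu=0$ are the maximal subvarieties on which $L$ is numerically trivial. The new feature of nef classes is the presence of special subvarieties with $\nu>0$.

Let $\mathcal H$ be the closure, in the Hilbert scheme of $X$, of the set of points representing subvarieties. We write $W_t$ for the member corresponding to $t\in\mathcal H$, and $W_S=\bigcup_{t\in S}W_t$. A *special family* is an irreducible component $T$ of $\mathcal H$ that contains a special subvariety $W$. We set $\nu_T=\nu(W)$. There are countably many special families.

Our first theorem says that special subvarieties move like the fibres of a map.

**Theorem 1.3.** *Let $W$ be a special subvariety and let $a\in W$ be very general. Then $[W]$ is an isolated point of $\{t\in\mathcal H:a\in W_t\}$. Consequently, every special family $T$ containing $W$ satisfies*
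$$\dim W_T=\dim T+\dim W .$$

Thus each special family is a fibration of a generically finite cover of a subvariety of $X$. Together, these fibrations replace the Kodaira map.

**Theorem 1.4.** *For every subvariety $V\subset X$,*
$$\operatorname{nd}_V(L)=\min\{\nu_T+\dim S:\ T\text{ a special family},\ S\subset T\text{ a subvariety},\ V\subset W_S\}.$$
*Finitely many special families suffice to attain the minimum for all $V$ of bounded degree.*

For semiample $L$ every $\nu_T$ is zero, and we recover (1.1). Combining Theorem 1.4 with Lemma 2.1 answers the question above.

**Corollary 1.5.** *Let $L_1,\dots,L_m$ be arbitrary nef classes. Then $\mathcal L^\alpha$ annihilates $V$ if and only if there are a nonempty $I\subset[m]$, an $L_I$-special family $T$ and a subvariety $S\subset T$ with*
$$V\subset W_S\qquad\text{and}\qquad \dim S<\alpha_I-\nu_T .$$

No lefness or supercriticality is assumed. The corollary describes the effective cycles in the kernel. It does not assert that they span the cohomological kernel, which fails in this generality.

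### 1.2. Consequences

If $L$ contains a smooth semipositive form, then $\nu(V)$ is the maximal rank of that form on $V$. Theorem 1.4 then says that a generic excess of tangency between $V$ and the null directions of the form always has an algebraic source. This is the shape of an Ax–Schanuel theorem; compare Gao's formula for the rank of the Betti map [Gao]. On abelian varieties the special families are explicit.

**Theorem 1.6.** *Let $X$ be an abelian variety. For every subvariety $V$,*
$$\operatorname{nd}_V(L)=\min_B\{\operatorname{nd}_B(L)+\dim p_B(V)\},$$
*where $B$ runs over the abelian subvarieties and $p_B:X\to X/B$ is the quotient map.*

Over $\mathbb C$ this is a numerical form of Ax's theorem [Ax], which Rémond [Rém] used in a similar way. We obtain a new proof of that theorem for abelian varieties in Section 5.1. The formula also holds in positive characteristic.

Define the *excess* of $V$ by $e(V)=\dim V-\nu(V)$. For semiample $L$ it is the dimension of a general fibre of $f|_V$. Theorem 1.3 bounds the dimensions of all special families, and this gives a Bertini theorem.

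**Theorem 1.7.** *Embed $X$ in $\mathbb P^N$, and let $H$ be a very general hypersurface of degree at least $n$. Every subvariety $V\subset X\cap H$ with $e(V)>0$ is strictly contained in a subvariety $V^+\subset X$ with $\nu(V^+)=\nu(V)$.*

We deduce a version of Sommese's hard Lefschetz theorem for $q$-ample bundles [Som] that needs neither semiampleness nor Hodge theory.

**Theorem 1.8.** *Let $X$ be smooth and let $\ell$ be a prime invertible in $k$. Let $L_1,\dots,L_m$ be nef line bundles with $\operatorname{nd}_V(L_i)\ge\dim V-q$ for all $i$ and all subvarieties $V$. If $j+m\le n-q$, then*
$$L_1\cdots L_m:H^j(X,\mathbb Q_\ell)\to H^{j+2m}(X,\mathbb Q_\ell(m))$$
*is injective.*

### 1.3. The method

Suppose that a special subvariety moves while passing through a fixed point. Maximality forces the numerical dimension to increase on the total space. Siu's inequality then makes $L-cF$ pseudo-effective for some $c>0$, where $F$ is a fibre. This class is negative on the constant section, so its positive representatives are singular at the fixed point. Their singularities produce a subvariety through that point which contradicts $L$-connectedness.

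For $\nu=0$, the resulting statement is the key step in the construction of the nef reduction [BCE+]. The last step adapts Demailly's self-intersection inequality [Dem], whose versions for nef classes are studied in [Ver, SV], and the gap argument for multiplicities in [EKL]. Definition 1.2 is modelled on the geodesic-optimal subvarieties of [HP]. Eckl's numerically trivial foliations [Eck] give a useful picture, although no foliation enters the proofs.

Section 2 studies numerical dimensions in families, and Section 3 contains the multiplicity estimates. Theorems 1.3 and 1.4 are proved in Section 4, and the applications in Section 5.

## 2. Numerical dimensions in families

The following conventions are in force from now on.

- Every variety $Y$ on which $L$ is considered is projective and comes with a morphism to $X$. The pullback of $L$ is again written $L$. In setting (B), intersection numbers are computed on a resolution.
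- We put $\nu(Y)=\operatorname{nd}_Y(L)$ and $e(Y)=\dim Y-\nu(Y)$. For a reducible closed set, $\nu$ is the maximum over its components.

Every subvariety of $Y$ is a component of a proper intersection of ample divisors. Hence $\nu(Y)$ is the largest dimension of a subvariety $Z\subset Y$ with $L^{\dim Z}\cdot Z>0$. It follows that $\nu$ is monotone under inclusions and unchanged by surjective morphisms.

**Lemma 2.1** (Hall–Rado criterion). *Let $N_1,\dots,N_m$ be nef classes on $Y$, and let $\alpha\in\mathbb Z_{\ge0}^m$ with $|\alpha|\le\dim Y$. Then $N^\alpha\cdot A^{\dim Y-|\alpha|}>0$ if and only if $\alpha_I\le\operatorname{nd}_Y(N_I)$ for all nonempty $I$.*

In setting (B) this is proved in [HX1]; see also [Hu, Proposition 3.2]. In setting (A), the volume polynomial of $(N_1,\dots,N_m,A)$ is Lorentzian, so its support is the set of bases of a polymatroid [BH]. The rank of $I\subset[m]$ is $\operatorname{nd}_Y(N_I)$, and every set containing $A$ has rank $\dim Y$. This gives the lemma.

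**Lemma 2.2.** *If $\pi:Y\to S$ is a surjective morphism of varieties with general fibre $Y_s$, then $\nu(Y)\le\dim S+\nu(Y_s)$.*

*Proof.* Let $N$ be the pullback of an ample class on $S$. Put $d=\dim S=\operatorname{nd}_Y(N)$ and $\rho=\operatorname{nd}_Y(L+N)$. Then $\max\{d,\nu(Y)\}\le\rho\le\nu(Y)+d$. Lemma 2.1 gives
$$L^{\rho-d}\cdot N^d\cdot A^{\dim Y-\rho}>0.$$
Since $N^d$ is a positive multiple of the class of a general fibre, $\nu(Y_s)\ge\rho-d\ge\nu(Y)-d$. ∎

A *family* is an irreducible closed subset $S\subset\mathcal H$, with total space $\mathcal W_S\subset X\times S$. By flatness, its members are equidimensional of a common dimension $w$, and $\mathcal W_S$ is equidimensional of dimension $w+\dim S$. If some member is a variety, then so is the general member, and $\mathcal W_S$ is irreducible.

Intersection numbers are constant in a family, so $\nu(W_s)$ has a constant value $\nu_S$. Applying Lemma 2.2 to the components of $\mathcal W_S$ gives
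$$\nu(W_S)\le\nu_S+\dim S.\tag{2.1}$$

Fix a countable algebraically closed field $k_0\subset k$ over which $X$ is defined. A *small field* is an algebraically closed subfield $F\subset k$ of finite transcendence degree over $k_0$. The *$F$-locus* of a point $a$ is the smallest closed set defined over $F$ that contains $a$. It is irreducible, and we call $a$ an *$F$-generic* point of it. Since $F$ is countable, very general points of a variety defined over $F$ are $F$-generic.

**Lemma 2.3.** *Let $V\subset X$ be a subvariety defined over a small field $F$.*

1. *If $V$ is not $L$-connected, there is a one-dimensional family $S$, defined over $F$, whose members have dimension $\dim V-1$ and which satisfies $W_S=V$ and $\nu_S<\nu(V)$.*
2. *If $V$ is $L$-connected, no $F$-generic point of $V$ lies on a subvariety $Z\subsetneq V$ with $e(Z)\ge e(V)$.*

*Proof.* Suppose that an $F$-generic point $a\in V$ lies on a subvariety $Z\subsetneq V$ with $e(Z)\ge e(V)$. We construct a family as in (1). This proves (1), because there we may take for $Z$ a divisor through $a$ with $\nu(Z)<\nu(V)$. It also proves (2), because such a family shows that $V$ is not $L$-connected.

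Put $c=\dim V-\dim Z$, so that $\nu(Z)\le\nu(V)-c$. Let $T$ be the $F$-locus of $[Z]\in\mathcal H$. The set $W_T\subset V$ is defined over $F$ and contains $a$, so it equals $V$.

For every $x\in V$, the set $\{t\in T:x\in W_t\}$ has dimension at least $\dim T-c$. It therefore meets every intersection of $\dim T-c$ hyperplane sections of $T$. Choose such sections over $F$, meeting properly. Some component $S$ of their intersection satisfies $W_S=V$ and $\dim S=c$. If $c=1$, we are done.

In general, $\mathcal W_S\to V$ is defined over $F$, and its source has dimension $\dim V$. Hence it is finite over a neighbourhood of $a$. Choose $s\in S$ with $a\in W_s$, and a prime divisor $S'\subset S$ through $s$. Then $W_{S'}$ has a component $D\ni a$ of dimension $\dim V-1$. By (2.1),
$$\nu(D)\le\nu(Z)+c-1<\nu(V).$$
Now apply the case $c=1$ to $D$. ∎

## 3. Multiplicities in nef classes

This section shows that a base point of a family produces a subvariety of large excess.

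### 3.1. An intersection inequality

**Lemma 3.1.** *Let $\mathfrak a\ne0$ be an ideal sheaf on $Y$, and let $\mu:Y'\to Y$ be birational with $\mathfrak a\mathcal O_{Y'}=\mathcal O(-E)$. Let $Z$ be an irreducible component of the zero locus of $\mathfrak a$, of codimension $j$ and not contained in $\operatorname{Sing}Y$. Suppose that $\theta$ and $\mu^*\theta-cE$ are nef, where $c>0$. Then every product $N$ of $\dim Z$ nef classes satisfies*
$$(c\operatorname{ord}_Z\mathfrak a)^j\,(N\cdot Z)\le\theta^j\cdot N .$$

*Proof.* We omit $\mu^*$ and put $P=\theta-cE$. Let $E_Z$ be the part of the cycle $E$ whose components have image $Z$. By nefness,
$$\theta^j\cdot N=P^j\cdot N+c\sum_{i=0}^{j-1}E\cdot\theta^iP^{j-1-i}\cdot N\ \ge\ c\,E_Z\cdot P^{j-1}\cdot N .$$
Any product of $\dim Z+1$ classes pulled back from $Y$ vanishes on $E_Z$. So the right side equals
$$c^j\,E_Z\cdot(-E)^{j-1}\cdot N=c^j\lambda\,(N\cdot Z),$$
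where $\lambda$ is the Samuel multiplicity of $\mathfrak a\mathcal O_{Y,Z}$ [Ful, §4.3]. The ring $\mathcal O_{Y,Z}$ is regular of dimension $j$, so $\lambda\ge(\operatorname{ord}_Z\mathfrak a)^j$. ∎

### 3.2. Approximation by ideals

In setting (B) we use Demailly's regularization theorem ([Dem]; see also [Bou, Theorem 2.1]). Let $\Theta$ be a closed positive $(1,1)$-current on a compact Kähler manifold $(Y,\omega)$. Then its class contains currents $\Theta_r\ge-\varepsilon_r\omega$, with $\varepsilon_r\to0$, that have analytic singularities given by an ideal $\mathfrak a_r$ and a coefficient $c_r>0$. Their Lelong numbers are at most those of $\Theta$, and converge to them uniformly. In particular, on a log resolution $\mu_r$ of $\mathfrak a_r$, with $\mathfrak a_r\mathcal O=\mathcal O(-E_r)$, the class $\mu_r^*\{\Theta+\varepsilon_r\omega\}-c_rE_r$ is nef.

In setting (A) we use multiplier ideals and test ideals. The Frobenius argument below is due to Hara, Keeler and Schwede; see [Mus, §4].

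**Lemma 3.2.** *Let $y$ be a smooth point of a variety $Y$ of dimension $w$. Assume that $Y$ is smooth if $\operatorname{char}k=0$, and normal if $\operatorname{char}k=p>0$. There is a bounded set $\mathcal B\subset N^1(Y)_{\mathbb R}$ with the following property.*

*Let $\Delta=D/q$, where $D$ is an effective Cartier divisor and $q$ is a positive integer, which is a power of $p$ in characteristic $p$. Then there are an ideal $\mathfrak a\neq0$ and a Cartier divisor $M$ such that:*

1. *$M-\Delta\in\mathcal B$, and $\mathfrak a\otimes\mathcal O(M)$ is globally generated;*
2. *$\operatorname{ord}_Z\mathfrak a\ge\operatorname{mult}_Z\Delta-w$ for every subvariety $Z\ni y$;*
3. *$\operatorname{ord}_Z\mathfrak a=0$ for every subvariety $Z\ni y$ with $\operatorname{mult}_Z\Delta<1$.*

*Proof.* By rounding in $N^1(Y)_{\mathbb R}$, choose a Cartier divisor $M_0$ such that $M_0-\Delta$ is ample and lies in a fixed bounded set.

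In characteristic zero, take $\mathfrak a=\mathcal J(\Delta)$ and $M=K_Y+M_0+wH$, with $H$ fixed and very ample. The three properties are [Laz, 9.4.26, 9.3.5 and 9.5.13].

In characteristic $p$, fix a very ample $H$ with two properties. First, $H^i(Y,\omega_Y(H+P))=0$ for $i>0$ and all nef Cartier divisors $P$; this is possible by Fujita vanishing. Second, there is a map $\omega_Y\to\mathcal O(H)$ that is an isomorphism at $y$.

Let $\operatorname{Fr}$ be the $q$-th power Frobenius. Define $\mathfrak a\otimes\mathcal O(H)$ as the image of
$$\operatorname{Fr}_*(\omega_Y(-D))\xrightarrow{\ \mathrm{trace}\ }\omega_Y\to\mathcal O(H).$$
By the projection formula and the choice of $H$, the sheaf $\operatorname{Fr}_*(\omega_Y(-D))\otimes\mathcal O(M_0+(w+1)H)$ is $0$-regular. This gives (1) with $M=M_0+(w+2)H$.

Near $y$, the ideal $\mathfrak a$ is the Frobenius root $\mathcal O(-D)^{[1/q]}$, which is contained in the test ideal of $\Delta$. So (2) follows from [Mus, Proposition 3.3]. Property (3) follows from the inclusion $\mathcal O(-D)\subset\mathfrak a^{[q]}$ near $y$. ∎

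### 3.3. Singular representatives

**Proposition 3.3.** *Let $y$ be a smooth point of a variety $Y$ of dimension $w\ge1$. Assume the following, according to the setting.*

**(A)** *There are effective $\mathbb Q$-Cartier $\mathbb Q$-divisors $\Delta_r$ whose classes tend to $L$, with $\inf_r\operatorname{mult}_y\Delta_r>0$.*

**(B)** *The variety $Y$ is smooth, and $L$ contains a closed positive current $\Theta$ with positive Lelong number at $y$.*

*Then $y$ lies on a subvariety $Z\subsetneq Y$ with $e(Z)\ge e(Y)$.*

*Proof.* We may replace $Y$ by a birational model that is isomorphic to it near $y$. So we assume that $Y$ is as in Lemma 3.2.

We first find an integer $j\ge1$, a constant $\kappa>0$ and data $(\mathfrak a_r,c_r,\theta_r,Z_r)$ satisfying the hypotheses of Lemma 3.1, with
$$y\in Z_r,\qquad \operatorname{codim}Z_r=j,\qquad c_r\operatorname{ord}_{Z_r}\mathfrak a_r\ge\kappa,\qquad\theta_r\to L.\tag{3.1}$$

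*Setting (A).* Let $b_i(r)$ be the largest multiplicity of $\Delta_r$ along a subvariety of codimension $i$ through $y$. Then $b_0(r)=0$, while $b_w(r)$ is bounded away from zero. Let $j$ be the least index with $\limsup_r b_j(r)>0$. After passing to a subsequence, there are subvarieties $Z_r\ni y$ of codimension $j$ with $\operatorname{mult}_{Z_r}\Delta_r\ge2\kappa>0$.

Since $b_i(r)\to0$ for $i<j$, we can choose $t_r\to\infty$ with $t_rb_i(r)<1$ for all $i<j$. We can also arrange that $t_r\Delta_r$ has the form required in Lemma 3.2. Let $\mathfrak a_r$ and $M_r$ be given by that lemma, and put $c_r=1/t_r$.

By (2), we have $c_r\operatorname{ord}_{Z_r}\mathfrak a_r\ge\kappa$ for large $r$. By (3), the ideal $\mathfrak a_r$ vanishes on no subvariety strictly containing $Z_r$. Thus $Z_r$ is a component of its zero locus.

By (1), the classes $c_rM_r$ tend to $L$, and $c_r(\mu_r^*M_r-E_r)$ is nef on the blow-up of $\mathfrak a_r$. As $L$ is nef, there are $\eta_r\to0^+$ for which $\theta_r=c_rM_r+\eta_rA$ is nef. This gives (3.1).

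*Setting (B).* Among the subvarieties through $y$ along which $\Theta$ has positive generic Lelong number, choose $Z$ of maximal dimension. Let $j$ be its codimension, and let $2\kappa$ be the generic Lelong number along it.

Apply the regularization theorem to $\Theta$. For large $r$ we have $c_r\operatorname{ord}_Z\mathfrak a_r\ge\kappa$. The current $\Theta$ has positive generic Lelong number along every component of the zero locus of $\mathfrak a_r$. By maximality, $Z$ is one of these components. Take $Z_r=Z$ and $\theta_r=L+\varepsilon_r\{\omega\}$.

*Conclusion in both settings.* For $0\le i\le w-j$, Lemma 3.1 gives
$$\kappa^j\,L^i\cdot A^{w-j-i}\cdot Z_r\ \le\ \theta_r^j\cdot L^i\cdot A^{w-j-i}.\tag{3.2}$$
The case $i=0$ bounds the degrees of the $Z_r$. They therefore lie in finitely many families, and the left sides of (3.2) take only finitely many values.

If $i+j>\nu(Y)$, the right side of (3.2) tends to zero, so the left side vanishes for large $r$. This cannot happen for $i=0$, so $j\le\nu(Y)$. We conclude that $\nu(Z_r)\le\nu(Y)-j$ for large $r$, which says that $e(Z_r)\ge e(Y)$. ∎

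### 3.4. Sections of degree zero

**Proposition 3.4.** *Let $\pi:Y\to C$ be a morphism from a variety onto a smooth curve, whose general fibre $Y_s$ is a variety of dimension $w\ge1$. Let $\sigma$ be a section, and assume that $\pi$ is smooth at a general point of $\sigma$. Suppose that*
$$L\cdot\sigma=0\qquad\text{and}\qquad\nu(Y)>\nu(Y_s).$$
*Then, for uncountably many $s\in C$, the point $\sigma(s)$ lies on a subvariety $Z_s\subsetneq Y_s$ with $e(Z_s)\ge e(Y_s)$.*

*Proof.* In setting (B), replace $Y$ by a resolution that is an isomorphism over its smooth locus. Let $F$ be the class of a fibre, and put $\nu=\nu(Y_s)$. By Lemma 2.2, $\nu(Y)=\nu+1$. Hence there are $a_1,a_2>0$ such that, for $0<\varepsilon\le1$,
$$(L+\varepsilon A)^{w+1}\ge a_1\varepsilon^{w-\nu},\qquad (L+\varepsilon A)^w\cdot F\le a_2\varepsilon^{w-\nu}.$$

For nef classes $P,Q$ with $P^{w+1}>(w+1)P^w\cdot Q$, the difference $P-Q$ is pseudo-effective. In setting (A) this is Siu's criterion [Laz, 2.2.15]. In setting (B) it is Popovici's theorem [Pop], which refines [Xia].

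Fix $0<c<a_1/((w+1)a_2)$. Then $L+\varepsilon A-cF$ is pseudo-effective for all $0<\varepsilon\le1$. Letting $\varepsilon\to0$, we find that
$$\beta=L-cF\ \text{ is pseudo-effective},\qquad \beta\cdot\sigma=-c<0.$$

*Setting (A).* Choose effective $\mathbb Q$-Cartier $\mathbb Q$-divisors $\Delta_r$ whose classes tend to $\beta$. We bound their multiplicities along $\sigma$ from below.

Let $b:Y'\to Y$ be the normalized blow-up of $\sigma$, and let $E$ be the prime divisor with image $\sigma$. Choose an ample Cartier divisor $H$ on $Y'$ and an effective Weil divisor $R\sim H+E$ that does not contain $E$.

Let $D$ be an effective Cartier divisor on $Y$, and put $m=\operatorname{mult}_\sigma D$. The divisor $b^*D-mE+mR$ is effective, does not contain $E$, and is linearly equivalent to the Cartier divisor $b^*D+mH$. Therefore
$$0\le(b^*D+mH)\cdot H^{w-1}\cdot E=a_3\,(D\cdot\sigma)+a_4\,m,$$
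where $a_3,a_4>0$ do not depend on $D$. Since $\Delta_r\cdot\sigma\to-c$, the multiplicities $\operatorname{mult}_\sigma\Delta_r$ are bounded away from zero for large $r$.

For all but countably many $s$, the fibre $Y_s$ is a variety contained in no $\operatorname{Supp}\Delta_r$, and $\pi$ is smooth at $\sigma(s)$. The classes of $\Delta_r|_{Y_s}$ tend to $L|_{Y_s}$. Their multiplicities at $\sigma(s)$ are at least $\operatorname{mult}_\sigma\Delta_r$. Now apply Proposition 3.3.

*Setting (B).* Let $\Theta\in\beta$ be a closed positive current. If its generic Lelong number along $\sigma$ were zero, its regularizations would restrict to $\sigma$ and give $\beta\cdot\sigma\ge0$. So $\Theta$ has positive Lelong number at every point of $\sigma$.

For almost every $s$, the fibre $Y_s$ is smooth and $\Theta$ restricts to it. The restriction lies in $L|_{Y_s}$, and restriction does not decrease Lelong numbers. Again apply Proposition 3.3. ∎

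## 4. Rigidity and the dimension formula

We now combine Sections 2 and 3.

*Proof of Theorem 1.3.* The statement is clear if $W$ is a point, so let $w=\dim W\ge1$. By Lemma 2.3(2), a very general $a\in W$ is a smooth point that lies on no subvariety $Z\subsetneq W$ with $e(Z)\ge e(W)$.

Suppose that $[W]$ is not isolated in $\{t:a\in W_t\}$. Choose an irreducible curve through $[W]$ in this set. Let $C$ be its normalization, and let $Y\subset X\times C$ be the total space of the induced family.

The morphism $Y\to C$ is flat, and one of its fibres is the variety $W$, which is smooth at $a$. Hence $Y$ and its general fibre are varieties, and the morphism is smooth at a general point of $\sigma=\{a\}\times C$. Clearly $L\cdot\sigma=0$. The image of $Y$ in $X$ strictly contains the special subvariety $W$, so $\nu(Y)>\nu(W)$.

By Proposition 3.4, for uncountably many $s\in C$ there is a subvariety $Z_s$ with
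$$a\in Z_s\subsetneq W_s,\qquad e(Z_s)\ge e(W).$$
For infinitely many of these $s$, the $Z_s$ belong to a single component $T'$ of $\mathcal H$. Since $T'$ is projective, the set
$$\{s\in C:\ a\in Z\subset W_s\text{ for some member }Z\text{ of }T'\}$$
is closed. It is infinite, so it is all of $C$.

In particular, some member $Z$ of $T'$ satisfies $a\in Z\subset W$. A component of $Z$ through $a$ has dimension less than $w$ and excess at least $e(W)$. This contradicts the choice of $a$.

Finally, let $T$ be a component of $\mathcal H$ containing $[W]$. The total space $\mathcal W_T$ is irreducible, and $(a,[W])$ is isolated in its fibre over $X$. So $\mathcal W_T\to W_T$ is generically finite. ∎

The next lemma supplies enough special subvarieties.

**Lemma 4.1.** *Every $L$-connected subvariety $U$ is contained in a special subvariety $W$ with $\nu(W)=\nu(U)$.*

*Proof.* Choose $W\supset U$ of maximal dimension with $\nu(W)=\nu(U)$. We must show that $W$ is $L$-connected.

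Suppose not. Lemma 2.3(1) gives a one-dimensional family $S$ with $W_S=W$ and $\nu_S<\nu(U)$. Choose a subvariety $\Gamma\subset\mathcal W_S$ mapping generically finitely onto $U$. Since $\nu(\Gamma)>\nu_S$, it does not lie in a fibre of $\mathcal W_S\to S$.

The fibres $\Gamma_s$ therefore have pure dimension $\dim U-1$. Each maps injectively to $U$, their images cover $U$, and $\nu(\Gamma_s)\le\nu_S<\nu(U)$. This contradicts the $L$-connectedness of $U$. ∎

*Proof of Theorem 1.4.* By (2.1), $\nu(V)$ is at most the stated minimum. We construct $T$ and $S$ with $\nu_T+\dim S\le\nu(V)$.

Let $V$ be defined over a small field $F$, and let $a\in V$ be $F$-generic. For a small field $F'\supset F$, write $V_{F'}$ for the $F'$-locus of $a$. Consider the condition
$$\nu(V_{F'})+\operatorname{trdeg}(F'/F)\le\nu(V).\tag{4.1}$$
It holds for $F'=F$, and it bounds the transcendence degree. Choose $F'$ satisfying (4.1) with maximal transcendence degree, and put $U=V_{F'}$.

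We claim that $U$ is $L$-connected. Otherwise Lemma 2.3(1) gives a curve $S'\subset\mathcal H$, defined over $F'$, and a point $s\in S'$ with
$$a\in W_s\subsetneq U,\qquad \nu(W_s)<\nu(U).$$
The point $s$ is not defined over $F'$, because $a$ is $F'$-generic in $U$. So the algebraic closure $F''$ of $F'(s)$ has transcendence degree one over $F'$. Since $V_{F''}\subset W_s$, the field $F''$ also satisfies (4.1). This contradicts maximality and proves the claim.

By Lemma 4.1, there is a special family $T$ with $\nu_T=\nu(U)$ for which $\{t\in T:U\subset W_t\}$ is nonempty. This set is closed and defined over $F'$, so it contains an $F'$-point $t_0$. Let $S\subset T$ be the $F$-locus of $t_0$. Then $\dim S\le\operatorname{trdeg}(F'/F)$, so (4.1) gives $\nu_T+\dim S\le\nu(V)$. The closed set $W_S$ is defined over $F$ and contains $a$, hence contains $V$. This proves the formula.

For the last assertion, the subvarieties of bounded degree are parametrized by a scheme of finite type. Fix a special family $T$ and a component of the Hilbert scheme of $T$. The set of $V$ for which some $S$ in this component attains the minimum is constructible. Countably many such sets cover the parameter scheme. Since $k$ is uncountable, finitely many of them already cover it. ∎

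## 5. Geometric applications

### 5.1. Abelian varieties

*Proof of Theorem 1.6.* Translations preserve $\nu$. So Lemma 2.2, applied to $V\to p_B(V)$, gives $\nu(V)\le\nu(B)+\dim p_B(V)$ for every $B$.

Let $W$ be special, and let $a\in W$ be very general. The translates $W+a-x$, for $x\in W$, form a connected family through $a$ that contains $W$. By Theorem 1.3 they all equal $W$. Thus $B=W-a$ is closed under subtraction, and is an abelian subvariety.

Let $T$ be a component of $\mathcal H$ containing $[W]$. It is stable under the connected group $X$, so it contains all translates of $B$. By Theorem 1.3, $\dim T\le\dim X/B$, so $T$ consists exactly of these translates. An inclusion $V\subset W_S$ with $S\subset T$ therefore implies $\dim p_B(V)\le\dim S$. Theorem 1.4 completes the proof. ∎

**Corollary 5.1** (Ax [Ax]). *Let $X$ be a complex abelian variety and $E\subset\operatorname{Lie}X$ a linear subspace. Let $K$ be an irreducible analytic germ in a translate of $\exp E$, with Zariski closure $V$. If $V$ lies in no translate of a proper abelian subvariety, then*
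$$\dim K\le\dim V+\dim E-\dim X .$$

*Proof.* Let $L$ be the class of a translation-invariant semipositive form with kernel $E$. Choose $B$ attaining the minimum in Theorem 1.6. On a dense Zariski open subset $V^\circ$ of the smooth locus of $V$, we have
$$\dim(T_vV\cap E)=e(V),\qquad \dim(T_vV\cap\operatorname{Lie}B)=\dim V-\dim p_B(V).$$
The form has rank $\nu(B)$ on $\operatorname{Lie}B$. Hence
$$\dim(T_vV\cap\operatorname{Lie}B\cap E)\ge\dim V-\dim p_B(V)-\nu(B)=e(V),$$
and so $T_vV\cap E\subset\operatorname{Lie}B$ for $v\in V^\circ$.

A dense open part of $K$ lies in $V^\circ$. It follows that $\dim K\le e(V)$, and that $K$ lies in a translate of $B$. Then so does $V$, which forces $B=X$. Therefore $\nu(V)=\nu(X)=\dim X-\dim E$, and the inequality follows. ∎

### 5.2. Restriction to very general hypersurfaces

*Proof of Theorem 1.7.* Let $\delta\ge n$ be the degree of $H$. Let $T$ be a special family whose members have dimension $w\ge1$. By Theorem 1.3, $\dim T\le n-1$. A subvariety of positive dimension imposes at least $\delta+1$ linear conditions on forms of degree $\delta$. So the hypersurfaces containing a component of some member of $T$ lie in a proper closed subset of the linear system. A very general $H$ avoids these subsets for all such $T$.

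Let $V\subset X\cap H$ have positive excess. By Theorem 1.4, there are a special family $T$ and $S\subset T$ with $V\subset W_S$ and $\nu(V)=\nu_T+\dim S$. The members of $T$ have positive dimension, since otherwise $\dim V\le\dim S=\nu(V)$.

Choose a component of $\mathcal W_S$ whose image $V^+\subset X$ contains $V$. By (2.1), $\nu(V^+)=\nu(V)$. Since $\mathcal W_S$ is equidimensional, $V^+$ contains a component of a member of $T$. Thus $V^+\not\subset H$, and in particular $V^+\ne V$. ∎

Following [Hu], say that $L$ is *$d$-lef below degree $l$* if $\nu(V)\ge d-2\operatorname{codim}V$ for all subvarieties $V$ of codimension less than $l$. For semiample classes, preservation of this condition under restriction is a main tool in [Hu]. For very general hypersurfaces of large degree, it holds for all nef classes.

**Corollary 5.2.** *Let $n\ge2$, and let $H$ be as in Theorem 1.7. If the nef class $L$ is $d$-lef below degree $l$, then $L|_{X\cap H}$ is $\min\{d,n-1\}$-lef below degree $l$.*

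*Proof.* Let $V$ have codimension $c<l$ in $X\cap H$. If $e(V)=0$, then $\nu(V)=n-1-c$, which suffices. Otherwise $V^+$ has codimension at most $c$ in $X$, so $\nu(V)=\nu(V^+)\ge d-2c$. ∎

### 5.3. Hard Lefschetz in any characteristic

*Proof of Theorem 1.8.* We may assume that $m\ge1$. After appending copies of $L_1$, we may also assume that $j+m=n-q$.

Cut $X$ successively by $q$ very general hypersurfaces of degree at least $n$. The result is a smooth variety $Y$ of dimension $j+m$. By Theorem 1.7, each cut lowers the maximal excess of subvarieties for each $L_i$, until this maximum is zero. Thus $L_i^{\dim V}\cdot V>0$ for all subvarieties $V\subset Y$. By the Nakai–Moishezon criterion, every $L_i|_Y$ is ample.

By weak Lefschetz, $H^j(X)\to H^j(Y)$ is injective, so it suffices to treat $Y$. Replace the $L_i|_Y$ by very ample multiples. Let $Z\subset Y$ be a smooth intersection of members of $|L_2|,\dots,|L_m|$, so that $\dim Z=j+1$. Omitting Tate twists, the product $L_1\cdots L_m$ factors as
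$$H^j(Y)\longrightarrow H^j(Z)\xrightarrow{\ L_1\ }H^{j+2}(Z)\longrightarrow H^{j+2m}(Y).$$
The first map is an isomorphism by weak Lefschetz, and the last is its Poincaré dual. The middle map is an isomorphism by Deligne's hard Lefschetz theorem [Del, 4.1.1]. ∎
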